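\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}[1]{\lfloor#1\rceil}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\tri}{tri}
\DeclareMathOperator{\dist}{dist}

\title{Exact differentiation in predefined time\\
needs a Lipschitz bound but no discontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sliding-mode exact differentiators share two features: they assume a bound on the $(n+1)$-th derivative of the signal, and their right-hand side is discontinuous. We determine whether a finite-dimensional exact differentiator needs these features. It does not need the discontinuity. For every order, and for signals whose $(n+1)$-th derivative has an exponential growth bound, we construct a differential equation with continuous right-hand side and continuous output map that is exact after a predefined time, from all initial conditions. Its accuracy under noise has the same optimal order as that of Levant's differentiator. The construction rests on a general theorem that replaces the relay of a high-order sliding-mode algorithm by a continuous system. In contrast, the Lipschitz bound is needed. If the $n$-th derivative is only known to have a weaker modulus of continuity, then no finite-dimensional differentiator, continuous or not, is exact in finite time.
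\end{abstract}

\noindent\textbf{Keywords:} online differentiators, predefined time, sliding modes, continuous realization, fundamental limitations.

\section{Introduction}

An exact differentiator recovers the derivatives of a measured signal without error after a finite time. Such algorithms are the basic tool of sliding-mode observation and output feedback. If an Upper Bound on the Settling Time (UBST) can be fixed in advance, the user also knows from which instant the estimates can be treated as measurements.

\citet{L98,L03} constructed exact differentiators of any order $n$ for signals with a Lipschitz $n$-th derivative. For this class, a predefined UBST was obtained by \citet{S21} for $n=1$, and by \citet{M22} and \citet{A23} for all $n$. \citet{LL18} allowed the Lipschitz constant to vary in time with a bounded logarithmic derivative. \citet{G23} obtained a predefined UBST for this larger class by means of a gain that, as in \citet{HK19}, diverges at the predefined instant. The best worst-case accuracy among causal operators, with no restriction on memory, is studied by \citet{SH23,SH26}.

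Two features persist in this line of work. The first is a known pointwise bound on the $(n+1)$-th derivative. The second, in the finite-dimensional designs, is a relay. Their continuous homogeneous relatives are exact for polynomials but not for the Lipschitz class \citep{M22}, and the relay is commonly regarded as the source of exactness. When the estimate is itself a state variable, both features are evidently needed: a state is locally Lipschitz in time, and it is continuously differentiable if the right-hand side is continuous. For systems with additional states and a nonlinear output map this argument fails. To our knowledge, it has not been decided whether either feature belongs to the problem or only to its known solutions.

Here we decide both questions. We solve the problem of \citet{G23} with a differential equation whose right-hand side and output map are continuous in time, state and measurement (Theorem~\ref{th:main}). It has no relay, delay or singular gain, and it keeps the optimal order of accuracy under noise. It is obtained from a replacement theorem for relays, which applies to other high-order sliding-mode algorithms as well (Theorem~\ref{th:relay}). We then prove a converse to Levant's theorem: for a modulus of continuity weaker than Lipschitz, no finite-dimensional differentiator is exact (Theorem~\ref{th:converse}). The positive results are existence theorems. The output map is necessarily non-Lipschitz, and we do not propose the construction as a numerical method.

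Several ideas in the proofs are borrowed. Continuous equations with nonunique solutions through every point go back to Lavrentiev; see \citet{H63}. Our successive corrections on finer and finer scales are in the spirit of \citet{N54}. We also use Whitney's generic embedding argument as in \citet{SYC}, the two-register simulation of \citet{B95}, and minimal carriers from homological dimension theory \citep{HW}. The new ingredient is a way to store samples on infinitely many time scales without increasing the dimension.

Section~\ref{sec:prob} states the problems and Section~\ref{sec:main} the main results. Section~\ref{sec:noise} treats noise and regularity. Section~\ref{sec:ex} gives examples and comparisons, and Section~\ref{sec:con} concludes. All proofs are in the Appendix.

\medskip\noindent\textbf{Notation:}
$\R_+=[0,\infty)$ and $\sgn{x}^\alpha=|x|^\alpha\sign x$. For $C\ge1$, $\Sign_C(x)=\{\sign x\}$ if $x\ne0$ and $\Sign_C(0)=[-C,C]$. The projection of $\R$ onto $[-1,1]$ is $\sat$, and $[x]_\pm=\max\{\pm x,0\}$. The triangular wave is $\tri(x)=(-1)^l(x-2l)$ for $|x-2l|\le1$, $l\in\mathbb Z$. We write $\phi(x)=\sgn{x}^{1/2}+\sgn{x}^{3/2}$, applied componentwise to vectors. For $\gamma\ge0$, every solution of $\dot x=-\gamma(t)\phi(x)$ is zero once $\int\gamma\ge\pi$, because $\int_0^\infty dx/\phi(x)=\pi$.

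\section{Problem statement and preliminaries}\label{sec:prob}

\subsection{Problem statement}

Fix $n\ge1$. A \emph{differentiator} is a finite-dimensional system
\begin{equation}\label{eq:diff}
\dot z\in\mathcal G(t,z,y),\qquad (\hat y_0,\dots,\hat y_n)=h(t,z,y),
\end{equation}
where $\mathcal G$ is upper semicontinuous with nonempty compact convex values, and no solution with a continuous input $y$ escapes in finite time. The function $h$ is arbitrary. This includes sliding-mode differentiators with the usual set-valued sign \citep{F88}. The differentiator is \emph{continuous} if $\mathcal G=\{g\}$ and both $g$ and $h$ are jointly continuous in all their arguments.

Solutions need not be unique, so we impose every requirement on all of them. A differentiator is \emph{exact} on a class of signals if, for each signal $y$ in the class and each solution, there is a time after which $\hat y_i=y^{(i)}$ for $i=0,\dots,n$. It has \emph{UBST} $T_c$ if this time can always be taken as $T_c$, whatever $z(0)$ and the initial values of the signal are.

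Let $L:\R_+\to(0,\infty)$ be locally Lipschitz with $|\dot L|\le ML$. As in \citet{G23}, let $\mathcal Y_L$ consist of the signals with locally absolutely continuous $n$-th derivative and $|y^{(n+1)}(t)|\le L(t)$ almost everywhere.

\begin{problem}\label{pr:1}
Given $n$, $L$ and $T_c>0$, find a continuous differentiator that is exact on $\mathcal Y_L$ with UBST $T_c$.
\end{problem}

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega:\R_+\to\R_+$ with $\omega(0)=0$. Let $\mathcal Y^\omega$ consist of the signals $y\in C^n(\R_+)$ with $|y^{(n)}(t)-y^{(n)}(s)|\le\omega(|t-s|)$ for all $s,t$.

\begin{problem}\label{pr:2}
Determine the moduli $\omega$ for which some differentiator is exact on $\mathcal Y^\omega$.
\end{problem}

\subsection{Preliminaries}

We use the stability of the error dynamics of Levant's differentiator of order $n+1$.

\begin{theorem}[\citealp{L03}]\label{th:levant}
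There are $\lambda_{-1},\dots,\lambda_n>0$ such that, for $C=1$, the origin of
\begin{equation}\label{eq:levant}
\begin{aligned}
\dot\psi_i&=\psi_{i+1}-\lambda_i\sgn{\psi_{-1}}^{\frac{n-i}{n+2}},\qquad i=-1,\dots,n-1,\\
\dot\psi_n&\in[-1,1]-\lambda_n\Sign_C(\psi_{-1})
\end{aligned}
\end{equation}
is globally finite-time stable.
\end{theorem}

The same then holds for every $C\ge1$, because the solutions do not depend on $C$. Indeed, the derivative of an absolutely continuous function vanishes almost everywhere on its zero set. Hence $\psi_0,\dots,\psi_n$ and $\dot\psi_n$ vanish, one after the other, almost everywhere on $\{t:\psi_{-1}(t)=0\}$.

\section{Main results}\label{sec:main}

We first state the replacement theorem. Consider a system with one relay,
\begin{equation}\label{eq:relay}
\dot\xi\in f(t,\xi,y)-b(t)\Sign_C(w),\qquad \xi\in\R^m,
\end{equation}
where $w$ is the first component of $\xi$. Assume that $f$ is continuous, that $b$ is $C^1$, and that the first component of $b$ is zero. Thus the relay does not act directly on $w$, as is usual in a high-order sliding mode.

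\begin{theorem}\label{th:relay}
There is an absolute constant $C$ with the following property. For every system \eqref{eq:relay} and every $\tau>0$ there is a system
\[
\dot z=g(t,z,y),\qquad \xi=h(t,z),\qquad z\in\R^{m+100},
\]
with continuous $g$ and $h$, whose output solves \eqref{eq:relay} for $t\ge\tau$. This holds for every locally bounded measurable input, every $z(0)$ and every solution. If $b=0$ on $[0,\tau]$, the output solves \eqref{eq:relay} for $t\ge0$. The state $z$ cannot escape in finite time unless $\xi$ does.
\end{theorem}

The idea is as follows. The integral of a relay has corners, which the state of a continuous equation cannot reproduce. We therefore store it in finer and finer digits of the state. On one time scale, a Lipschitz signal is approximated by a smooth blend of held samples. Infinitely many scales are needed, and each held sample would normally cost a dimension. We avoid this cost by making each sample a slowly varying function of the next finer one, up to a discrete label. Finally, we shape the vector field around the resulting set so that no solution can leave it.

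We apply Theorem~\ref{th:relay} to the filtering differentiator of \citet{LL20}, preceded by a polynomial fit of the kind used in algebraic differentiators \citep{MJF}. Put $\tau=T_c/4$ and choose the following functions:
\begin{itemize}
\item a continuous $\gamma\ge0$, supported in $[0,\tau]$, with integral $\pi$;
\item a continuous $K=(K_0,\dots,K_n)$, supported in $[\tau,2\tau]$, with $\int K_i(t)t^j\,dt=\delta_{ij}$ for $0\le i,j\le n$;
\item smooth $\theta_1$ and $\theta_2$ that increase strictly from $0$ to $1$ on $[2\tau,3\tau]$ and on $[3\tau,4\tau]$, respectively, and are constant elsewhere;
\item $\bar L(t)=\Lambda\exp\int_{t-1}^t\ln L(\max\{s,T_c\})\,ds$, with a constant $\Lambda>0$.
\end{itemize}
With $P(t)=\sum_{j=0}^nq_jt^j$ and $\xi_{n+1}=0$, the base algorithm is
\begin{equation}\label{eq:base}
\begin{aligned}
\dot w&=-\gamma\phi(w)+\theta_1\Big[\xi_0-\lambda_{-1}\bar L^{\frac1{n+2}}\sgn{w}^{\frac{n+1}{n+2}}\Big]-\theta_2\,(y-P),\\
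\dot\xi_i&=-\gamma\phi(\xi_i)+\theta_1\Big[\xi_{i+1}-\lambda_i\bar L^{\frac{i+2}{n+2}}\sgn{w}^{\frac{n-i}{n+2}}\Big],\qquad i=0,\dots,n,\\
\dot q&=-\gamma\phi(q)+Ky,\\
\hat y_i&=\xi_i+P^{(i)}(t).
\end{aligned}
\end{equation}
Here $\sgn{w}^0$ is read as $\Sign_C(w)$, and $P^{(i)}$ is computed with $q$ held fixed. This system has the form \eqref{eq:relay} with $m=2n+3$.

\begin{theorem}\label{th:main}
Let $\Lambda$ be large enough, depending only on $n$, $M$ and $T_c$. Then the continuous system that Theorem~\ref{th:relay} associates with \eqref{eq:base} solves Problem~\ref{pr:1}. That is, for every $y\in\mathcal Y_L$, all of its solutions exist for all $t\ge0$ and satisfy
\[
\hat y_i(t)=y^{(i)}(t),\qquad t\ge T_c,\quad i=0,\dots,n.
\]
\end{theorem}

The other feature of sliding-mode differentiators cannot be removed.

\begin{theorem}\label{th:converse}
Let $\omega(s)/s\to\infty$ as $s\to0$. Consider any differentiator \eqref{eq:diff}, any initial time $t_0$ and any initial state. Then there are a signal $y\in\mathcal Y^\omega$ that vanishes on $[0,t_0]$, a solution, and times $t_j\to\infty$ such that $\hat y_n(t_j)\ne y^{(n)}(t_j)$.
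\end{theorem}

Since $\omega(s)/s$ is nonincreasing, these two theorems solve Problem~\ref{pr:2}.

\begin{corollary}
For every modulus $\omega$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\omega(s)\le Ls$ for some constant $L$;
\item[(ii)] some differentiator is exact on $\mathcal Y^\omega$;
\item[(iii)] for every $T_c>0$, some continuous differentiator is exact on $\mathcal Y^\omega$ with UBST $T_c$.
\end{enumerate}
\end{corollary}

\section{Accuracy under measurement noise and the price of continuity}\label{sec:noise}

Removing the discontinuity does not degrade the order of accuracy.

\begin{proposition}\label{prop:noise}
There are $\eta^*,\Gamma>0$, depending only on $n$, $M$, $T_c$ and the design constants, with the following property. Apply the differentiator of Theorem~\ref{th:main} to $y=y_0+\eta_0$, where $y_0\in\mathcal Y_L$, $\eta_0$ is measurable, and $|\eta_0(t)|\le\eta L(t)$ with $\eta\le\eta^*$. Then all solutions, from all initial conditions, satisfy
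\[
|\hat y_i(t)-y_0^{(i)}(t)|\le\Gamma L(t)\,\eta^{\frac{n+1-i}{n+1}},\qquad t\ge T_c,\quad i=0,\dots,n.
\]
\end{proposition}

For constant $L$, no differentiator attains better exponents \citep{L98}. The price of continuity is paid in the regularity of the output map. In the next statement, regularity refers to the variables $(z,y)$ and is locally uniform in $t$.

\begin{proposition}\label{prop:holder}
If a continuous differentiator solves Problem~\ref{pr:1}, then $h$ is not locally Lipschitz. If $g$ and $h$ are locally H\"older with exponents $\alpha,\beta\in(0,1)$, then $\beta\le\max\{1-\alpha,1/(n+1)\}$. In particular, $\alpha$ and $\beta$ cannot both exceed $1/2$.
\end{proposition}

\section{Examples and comparisons}\label{sec:ex}

\subsection{Comparison with sliding-mode algorithms}

The usual way to make a sliding-mode algorithm continuous is to replace the sign by a steep saturation, which gives up exactness. Theorem~\ref{th:main} keeps it. This carries over to control.

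\begin{example}
Consider $\dot x=u+d(t)$, where $d$ is unknown and $|\dot d|\le L$. Add the controller state $\dot\chi=u$. Then $y=x-\chi$ satisfies $\dot y=d$. Apply Theorem~\ref{th:main} to $y$ with $n=1$ and UBST $T_c/2$, and set
\[
u=-\hat y_1-\frac{2\pi}{T_c}\phi(x).
\]
For $t\ge T_c/2$ the disturbance is cancelled, so $x(t)=0$ for $t\ge T_c$. Thus a finite-dimensional controller described by continuous functions rejects every $L$-Lipschitz disturbance exactly, although no finite-dimensional exosystem with Lipschitz dynamics generates this class. The super-twisting controller also produces a continuous control signal, but its equations contain a relay.
\end{example}

\subsection{Comparison with singular gains and with unlimited memory}

The algorithm of \citet{G23} becomes a system of the form \eqref{eq:diff} after $T_c$. Since $t_0$ is arbitrary in Theorem~\ref{th:converse}, an initial phase with a singular gain does not circumvent that theorem.

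Unlimited memory does. On a bounded interval, the signals of $\mathcal Y^\omega$ with zero initial values form a compact subset of $C^n$. Choose among them a best uniform approximation of the measured past, and output its derivatives. This operator is exact, and by compactness its error tends to zero with the noise. The obstruction in Theorem~\ref{th:converse} is therefore due to the finite dimension of the state.

\begin{example}
For $\omega(s)=s^a$ with $0<a<1$, Theorem~\ref{th:converse} shows that no finite-dimensional algorithm recovers all $a$-H\"older velocities exactly from the position. For $a=1$, a continuous one does so in any predefined time.
\end{example}

\section{Conclusion}\label{sec:con}

Among the classes defined by a modulus of continuity of the $n$-th derivative, finite-dimensional exact differentiation is possible precisely for the Lipschitz ones. For these, and also under an exponential growth bound, it is possible in predefined time with a continuous differential equation and with the optimal order of accuracy. It remains open whether $g$ and $h$ can be H\"older continuous with exponents near the limit in Proposition~\ref{prop:holder}, and how many additional states are really needed.

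\appendix
\section{Appendix}

\subsection{Storing samples without adding dimensions}

We build sets $X_j$ of points $(t,x)$, where $t\in[0,1]$ and
\[
x=(v,\,a_0^0,a_0^1,\,x_1^0,x_1^1,\,\dots,\,x_j^0,x_j^1).
\]
The coordinate $v$ is the Lipschitz signal to be stored. Level $i$ has two \emph{samples} $a_i^c$, $c=0,1$, and a speed limit $\mu_i\in(0,1]$. Each sample is renewed at finitely many times, called its \emph{ticks}. Level $0$ has no ticks, $\mu_0=1$, and
\[
X_0=\{(t,v,a_0^0,a_0^1):\ |v|,|a_0^0|,|a_0^1|\le t\le1\}.
\]

A \emph{motion} of $X_j$ is a continuous curve $x(t)$ with graph in $X_j$, along which $v$ is $1$-Lipschitz and each $a_i^c$ is $\mu_i$-Lipschitz between its own ticks. A function of $(t,x)$ is \emph{regular} if it is locally Lipschitz, and $C^\infty$ away from the ticks. The \emph{defect} of a pair $(f,g)$ of regular functions is the supremum, over all motions, of $\operatorname{ess\,sup}|\frac{d}{dt}f-g|$.

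Level $j$ is built from a scalar regular pair $(f,g)$ of level $j-1$ with defect at most $D$, where $D>0$. Let $B$ be a Lipschitz constant of $g$ along motions. Choose $\mu_j\le\min\{1,2D\}$, and choose a negative power $\Delta$ of $3$, smaller than those of the earlier levels, with $B\Delta\le D$. Put
\[
s^c(t)=\sin\frac{\pi(t-c/2)}{\Delta},\qquad
\sigma^c(t)=\text{fractional part of }\frac{t-c/2}{\Delta}.
\]
The ticks of $a_j^c$ are the zeros of $s^c$. They include the ticks of $a_{j-1}^c$. Since $1/\Delta$ is odd, $(s^0)^2+(s^1)^2=1$. Away from the ticks of $a_j^c$, define
\[
a_j^c=\frac{x_j^c}{s^c},\qquad S^c=\frac{f-\Delta\sigma^cg-a_j^c}{8D\Delta}.
\]
A point over $X_{j-1}$ belongs to $X_j$ if, for each $c$, either $t$ is a tick of $a_j^c$ and $x_j^c=0$, or $t$ is not such a tick and
\begin{equation}\label{eq:con}
|S^c|\le2+\sigma^c,\qquad
\tri\frac{a_{j-1}^c-o^c}{\rho}=\sat\frac{S^c}{2-\sigma^c}.
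\end{equation}
The offsets $o^c$ are chosen in Lemma~\ref{lem:tower}(c). The second condition says that, for some integer label $l$,
\begin{equation}\label{eq:sheet}
a_{j-1}^c=o^c+\rho\Big(2l+(-1)^l\sat\frac{S^c}{2-\sigma^c}\Big).
\end{equation}
We choose $\rho\in(0,1]$ so small that, between ticks, the right-hand side of \eqref{eq:sheet} is $(\mu_{j-1}/2)$-Lipschitz in $t$, $v$ and the samples, for the maximum norm. This is required on a box that contains, with margin $2$, the ranges of $v$ and of the older samples on $X_{j-1}$.

All samples are bounded on $X_j$. Hence the motions of $X_j$ are uniformly Lipschitz, and they project to motions of $X_{j-1}$. Suppose that the older coordinates follow a motion of $X_{j-1}$ and that $|\dot a_j^c|\le\mu_j$. Then, between ticks,
\begin{equation}\label{eq:speed}
|\dot S^c|\le\frac{D+B\Delta+\mu_j}{8D\Delta}\le\frac1{2\Delta}=\frac{\dot\sigma^c}2 .
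\end{equation}

\begin{lemma}\label{lem:tower}
For $j\ge1$ the following hold.
\begin{enumerate}
\item[(a)] $X_j$ is compact and projects onto $X_{j-1}$. It is covered by finitely many Lipschitz images of subsets of $\R^4$.
\item[(b)] For $(s,x)\in X_j$ and $|d|\le1$, there is exactly one motion on $[s,1]$ that starts at $x$, has $\dot v=d$, and keeps each $a_j^c$ constant between its ticks. It depends continuously on $(s,x,d)$.
\item[(c)] The offsets can be chosen so that, near each point whose time is not a tick, $X_j$ lies in a smooth manifold of dimension at most $8$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The samples are bounded, so $x_j^c\to0$ at the ticks of $a_j^c$. Hence $X_j$ is compact. The rule
\begin{equation}\label{eq:birth}
S^c=(2-\sigma^c)\tri\big((a_{j-1}^c-o^c)/\rho\big)
\end{equation}
lifts each point of $X_{j-1}$ to $X_j$.

Let $I$ be a closed interval between two consecutive ticks of level $j$. Extend the functions $\sigma^c$ of all levels continuously from the interior of $I$ to $I$. At an endpoint of $I$, define the missing samples by \eqref{eq:birth}, in order of increasing level. Each point of $X_j$ over $I$ then solves the $2j$ equations \eqref{eq:sheet} of levels $1,\dots,j$, for one of finitely many choices of labels. For fixed labels, these form a fixed-point equation for $(a_i^c)_{i<j}$ in the product of the intervals $o^c+\rho[2l-1,2l+1]$, with contraction factor $1/2$. Its solution is a $1$-Lipschitz function of $(t,v,a_j^0,a_j^1)$.

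(b) It suffices to prove existence and uniqueness from $s\in I$ to the right endpoint of $I$. Fix labels that are valid at time $s$, and solve \eqref{eq:sheet} with the prescribed $v$ and $a_j^c$. The solution is $1$-Lipschitz in $t$. By the choice of $\rho$, each $a_i^c$ is then $\mu_i$-Lipschitz. The inequalities that define $X_0$ persist. By \eqref{eq:speed} and induction on the level, so do the inequalities in \eqref{eq:con}. This proves existence.

For uniqueness, consider any motion with the stated properties. At $\sigma^c=0$ the conditions \eqref{eq:con} force \eqref{eq:birth}. So $(s,x)$ determines the right limits of all samples at $s$. Say that the older sample in \eqref{eq:sheet} is at a \emph{corner} if it lies in $o^c+\rho(2\mathbb Z+1)$. This happens exactly when $|S^c|+\sigma^c\ge2$. By \eqref{eq:speed}, $|S^c|+\sigma^c$ is increasing on $I$. Hence a sample that is at a corner stays there until the end of $I$. Consequently, labels that are valid at $s$ remain valid, and the motion is the fixed point constructed above.

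Continuous dependence follows from uniqueness and the Arzel\`a--Ascoli theorem, since the defining conditions are preserved by uniform limits.

(c) Consider only times that are not ticks. Call a constraint \eqref{eq:con} \emph{critical} at a point if $|S^c|=2-\sigma^c$ there. Let $R_k$ be the set of points with at least $k$ critical constraints. We claim that $R_k$ has Hausdorff dimension at most $4-k$ for $k\le4$, and that $R_5$ is empty. This is true for $X_0$.

Now add one sample. Let $R_k'$ be the part of the old $R_k$ where the older sample is at a corner. By the slicing inequality \citep[Theorem~7.7]{Ma95}, almost every level set of a Lipschitz function on a set of dimension at most $e$ has dimension at most $e-1$, and is empty if $e<1$. So, for almost every offset, $\dim R_k'\le3-k$ for $k\le3$ and $R_4'=\emptyset$. Away from corners, the new sample is given by \eqref{eq:birth} and its constraint is not critical. At a corner, the new sample ranges over an interval, and its constraint is critical at one endpoint only. Thus the new $R_k$ is covered by locally Lipschitz images of the old $R_k$, of $R_k'\times[0,1]$ and, if $k\ge1$, of $R_{k-1}'$. This proves the claim.

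Near a given point, each constraint that is not critical yields a smooth equation \eqref{eq:sheet} with a fixed label. These equations are independent, by the contraction property. There are at least $2j-4$ of them in $2j+4$ variables.
\end{proof}

The new level reduces the defect of the pair from which it was built.

\begin{lemma}\label{lem:defect}
There is a regular pair $(f',g')$ of level $j$ with defect at most $\mu_j+B\Delta$ such that, on $X_j$,
\[
|f'-f|\le24D\Delta,\qquad |g'-g|\le48\pi D.
\]
\end{lemma}

\begin{proof}
With $\chi^c=(s^c)^2$, put
\[
f'=\sum_c\chi^c(a_j^c+\Delta\sigma^cg),\qquad
g'=g+\sum_c\dot\chi^c(a_j^c+\Delta\sigma^cg).
\]
These functions are regular, because $\chi^ca_j^c=s^cx_j^c$, $\dot\chi^ca_j^c=2\dot s^cx_j^c$, and $\chi^c$ and $\dot\chi^c$ vanish where $\sigma^c$ jumps. Along a motion,
\[
\tfrac d{dt}f'-g'=\sum_c\chi^c(\dot a_j^c+\Delta\sigma^c\dot g),
\]
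which gives the bound on the defect. Since $\chi^0+\chi^1=1$, we have $f'-f=-8D\Delta\sum_c\chi^cS^c$ and $g'-g=-8D\Delta\sum_c\dot\chi^cS^c$. Finally, $|S^c|\le3$ and $|\dot\chi^c|\le\pi/\Delta$.
\end{proof}

\subsection{A continuous vector field that carries Lipschitz signals}

\begin{lemma}\label{lem:core}
There are a compact set $\mathcal Z\subset[0,1]\times\R^{16}$ containing $(0,0)$, a constant $C\ge1$, and bounded uniformly continuous functions $G:[0,1]\times\R^{16}\to\R^{16}$ and $\kappa:[0,1]\times\R^{16}\to\R$ with $\kappa(0,0)=0$, such that:
\begin{enumerate}
\item[(a)] $\kappa(t,z(t))$ is $C$-Lipschitz along every solution of $\dot z=G(t,z)$ with graph in $\mathcal Z$.
\item[(b)] For every $\varepsilon>0$ there are a set $X=X_j$, a Lipschitz map $E:X\to\R^{16}$ that is injective for each fixed $t$, and a continuous map $\Pi:\mathcal Z\to X$ that preserves $t$, with $|E(\Pi(t,z))-z|\le\varepsilon$. Along every motion of $X$, the curve $\bar z=E(t,x)$ satisfies
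\[
\dist((t,\bar z),\mathcal Z)\le\varepsilon,\qquad
|\dot{\bar z}-G(t,\bar z)|\le\varepsilon,\qquad
|\kappa(t,\bar z)-v|\le\varepsilon .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth $1$-periodic curve $\ell$ in the closed unit ball of $\R^{16}$ that passes through $e_0=0$ and through the coordinate vectors $e_1,\dots,e_{16}$. Put
\[
C_0=1+\max|\ell'|,\qquad C_1=384\pi C_0,\qquad C=100(C_1+2).
\]

\emph{Construction.} We modify a regular $\R^{16}$-valued pair $(E,F)$ in rounds $\nu=1,2,\dots$, starting from $E=F=0$ on $X_0$. Write $\epsilon=2^{-\nu}$. Round $\nu$ starts with defect at most $D=2C_0\epsilon$ and has three steps.

\emph{Step 1.} Add $16$ levels, applying Lemma~\ref{lem:defect} to each component in turn with small $\Delta$ and $\mu_j$. This reduces the defect to at most $\epsilon/2$. It changes $F$ by at most $192\pi D=C_1\epsilon$, and $E$ by as little as we wish. Call the resulting set $X$.

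\emph{Step 2.} Replace $E$ by $E+Ax$, where the matrix $A$ is so small that the defect is at most $\epsilon$. Choose countably many manifolds as in Lemma~\ref{lem:tower}(c), such that each point of $X$ away from the ticks has a neighborhood in $X$ inside one of them. For almost every $A$, the map $\mathbf E(t,x)=(t,E(t,x))$ is injective on $X$ and is an immersion on these manifolds. Indeed, the matrices that identify two given points, or annihilate a given unit tangent vector, lie in an affine subspace of codimension $16$. These subspaces depend in a locally Lipschitz way on at most $8$ parameters in the first case, by Lemma~\ref{lem:tower}(a), and on at most $15$ in the second. Their union is therefore a null set. Fix a good $A$. We call the present $X,E,F$ the objects of round $\nu$.

\emph{Step 3.} Pass on to the next round the pair
\[
\big(E+r\,\ell(\epsilon v/r),\ F\big),
\]
whose defect is at most $C_0\epsilon$. Here $r\in(0,\epsilon)$ is small. The conditions imposed on $r$ below involve only the objects of round $\nu$ and absolute constants. We require all later changes of $E$ to sum to at most $r/100$.

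\emph{The limit.} Let $X_\infty$ be the compact set of infinite sequences whose truncations lie in all the $X_j$. It projects onto each $X_j$. The pairs converge uniformly on $X_\infty$ to a continuous pair $(E_\infty,F_\infty)$. For the objects of each round,
\begin{equation}\label{eq:close}
|E_\infty-E-r\,\ell(\epsilon v/r)|\le r/100,\qquad |F_\infty-F|\le C_1\epsilon .
\end{equation}
If two points have the same $(t,E_\infty)$, their values of $E$ differ by at most $3r$. For small $r$, their truncations to $X$ then differ by at most $\epsilon$. As this holds in every round, the points coincide. So $(t,E_\infty)$ is a homeomorphism of $X_\infty$ onto a compact set $\mathcal Z$.

Define $G$ and $\kappa$ on $\mathcal Z$ by transporting $F_\infty$ and $v$, and extend them continuously with compact support. Since $v=0$ at $t=0$, a translation gives $(0,0)\in\mathcal Z$ and $\kappa(0,0)=0$. For (b), take the objects of a late round and let $\Pi$ be the truncation. The estimates follow from \eqref{eq:close}, the bound on the defect, the surjectivity of $\Pi$, and the uniform continuity of $G$ and $\kappa$.

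\emph{Proof of (a).} Let $z(t)$ be a solution in $\mathcal Z$ and put $v(t)=\kappa(t,z(t))$. Fix a round, and let $x(t)$ be the corresponding continuous curve in $X$. It is not known to be a motion.

Let $N$ be the number of ticks of $X$. By \eqref{eq:close}, on an interval of length $\delta$ the value $E(t,x(t))$ varies by at most $\delta(\max_X|F|+C_1)+3r$. Since $\mathbf E^{-1}$ is uniformly continuous, we can surround each tick by an open interval on which $v$ varies by at most $\epsilon/N$, for all solutions and all small $r$. Let $J\subset[0,1]$ be the complement of these intervals.

Near each of its points over $J$, the set $\mathbf E(X)$ lies in a smooth manifold of dimension at most $8$. By compactness, the following holds for small $r$:
\begin{quote}
$(*)$ For $t\in J$, every subset of $\{E(t,x):(t,x)\in X\}$ with diameter at most $3r$ lies within $r/100$ of an affine $8$-plane.
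\end{quote}

Let $[t_1,t_2]\subset J$ have length at most $r/(C\epsilon)$. We claim that $v$ varies by less than $r/\epsilon$ on it. Otherwise there are times $s_0,\dots,s_{16}\in[t_1,t_2]$ with $\ell(\epsilon v(s_k)/r)=e_k$. Let $\tilde x_k$ be the motion of Lemma~\ref{lem:tower}(b) that starts at $(s_k,x(s_k))$ with $d=0$. On $[s_k,t_2]$, the distance between $E(t,\tilde x_k)$ and $E(t,x)$ tends to zero with $r$, uniformly over all solutions. Hence $|F(t,\tilde x_k)-F(t,x)|\le\epsilon$ for small $r$, and
\[
\Big|\frac d{dt}\big(z-E(t,\tilde x_k)\big)\Big|\le(C_1+2)\epsilon .
\]
With \eqref{eq:close} and the definition of $C$, this gives
\[
|z(t_2)-re_k-E(t_2,\tilde x_k(t_2))|\le r/50 .
\]
By $(*)$, the points $e_0,\dots,e_{16}$ lie within $0.03$ of an affine $8$-plane. So $e_1,\dots,e_{16}$ lie within $0.06$ of an $8$-dimensional subspace. But their squared distances to such a subspace sum to $8$. This contradiction proves the claim.

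Thus $|v(t)-v(s)|\le C|t-s|+r/\epsilon$ on each of the at most $N+1$ components of $J$. Take $r\le\epsilon^2/(N+1)$. Then $|v(t)-v(s)|\le C|t-s|+2\epsilon$ for all $s,t$. Letting $\nu\to\infty$ proves (a).
\end{proof}

\subsection{Proof of Theorem~\ref{th:relay}}

We next confine all solutions to $\mathcal Z$ and force $\kappa$ to obey the relay law.

\begin{lemma}\label{lem:block}
There is a continuous $H:[0,1]\times\R^{50}\times[-1,1]\times\R\to\R^{50}$, bounded when its last argument is bounded, with the following property. Let $w:[0,t_1]\to[-1,1]$ be Lipschitz, where $t_1\le1$, and let
\[
\dot\beta=H(t,\beta,w,\dot w),\qquad\beta(0)=0.
\]
If $z$ denotes the first $16$ components of $\beta$, then $\kappa(t,z)$ is Lipschitz in $t$, and $\frac d{dt}\kappa(t,z)\in-\Sign_C(w)$ almost everywhere.
\end{lemma}

\begin{proof}
Write $\beta=(z,\zeta,p)\in\R^{16}\times\R^{33}\times\R$. All systems in this proof have the form
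\begin{equation}\label{eq:block}
(\dot z,\dot\zeta)=V(t,\beta,w),\qquad \dot p=2w\dot w\,\kappa(t,z)-w|w|,
\end{equation}
with continuous $V$. Put $V_0=(G(t,z),0)$. In the space $[0,1]\times\R^{50}\times[-1,1]$, consider the compact set
\[
\mathcal M=\{(t,\beta,w):\ (t,z)\in\mathcal Z,\ \zeta=0,\ p=w^2\kappa(t,z)\}.
\]

\emph{Approximate confinement.} Fix $k\ge1$ and $\varepsilon_k>0$. We construct a field $V_k$ of at most linear growth such that every solution of \eqref{eq:block} with $V=V_k$ that starts in $\mathcal M$, at any time $s$, and has $|\dot w|\le k$ satisfies
\begin{equation}\label{eq:near}
\dist((t,\beta,w),\mathcal M)<\varepsilon_k,\qquad |V_k-V_0|<\varepsilon_k .
\end{equation}

Apply Lemma~\ref{lem:core}(b) with a small $\varepsilon$. Below, $o(1)$ tends to zero with $\varepsilon$, uniformly over these solutions. Let $d(w)=-\sat(w/\varepsilon)$. For a step $\delta>0$, put $t_i=\min\{s+i\delta,1\}$. For $1\le i\le1/\delta$, let $\Psi_i(s,\cdot,d)$ map $E(t_i,x)$ to the value of $E$ at time $t_{i+1}$ on the motion of Lemma~\ref{lem:tower}(b) from $(t_i,x)$. Define $\Psi_0(s,z,d)$ in the same way for $(s,z)\in\mathcal Z$, with the motion starting from $\Pi(s,z)$. These maps are continuous on compact sets. Extend them to bounded continuous maps, and put $\Psi_i=0$ for all other $i$. Consider
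\begin{align*}
\dot\varsigma&=1,&
\dot R_1&=\lambda\,[\sin(2\pi\varsigma/\delta)]_+\big(\Psi_{\lfloor\varsigma/\delta\rfloor}(t-\varsigma,R_2,d(w))-R_1\big),\\
\dot z&=G(t,R_2),&
\dot R_2&=\lambda\,[\sin(2\pi\varsigma/\delta)]_-\,(R_1-R_2).
\end{align*}
Let $V_k$ be this continuous field, written in the coordinates $z$ and $\zeta=\alpha\,(\varsigma,R_1-z,R_2-z)$, where $\alpha>0$. A solution that starts in $\mathcal M$ has $\varsigma(s)=0$ and $R_1(s)=R_2(s)=z(s)$.

In the first half of each step, $R_2$ is constant and $R_1$ tracks $\Psi_i$. In the second half, $R_1$ is constant and $R_2$ moves along a segment towards it. Consider the motion from $\Pi(s,z(s))$ with $\dot v=d(w(t_i+\delta/2))$ on step $i$, where $w$ is extended as a constant beyond its domain. Let $\bar z$ be its image under $E$. The number of steps is finite and the $\Psi_i$ are uniformly continuous on bounded sets. By induction on $i$, as $\lambda\to\infty$, the value of $R_1$ at the middle of step $i$ and that of $R_2$ at its end tend to $\bar z(t_{i+1})$, uniformly over the solutions.

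Choose $\delta$ small and then $\lambda$ large. Then $R_2=\bar z+o(1)$ at all times. Hence $\dot z=\dot{\bar z}+o(1)$, and so $z=\bar z+o(1)$ and $\dot z=G(t,z)+o(1)$. Since $d(w(t))$ is $(k/\varepsilon)$-Lipschitz, a small $\delta$ also gives
\[
\kappa(t,z)=\hat v+o(1),\qquad \hat v(t):=\kappa(s,z(s))+\int_s^td(w(t'))\,dt'.
\]
Therefore
\[
\frac d{dt}(p-w^2\hat v)=2w\dot w(\kappa-\hat v)-\big(w|w|+w^2d(w)\big)=o(1),
\]
and $p=w^2\kappa+o(1)$. Finally, a small $\alpha$ makes $\zeta$ and $\dot\zeta$ small. This proves \eqref{eq:near}.

\emph{Exact confinement.} System \eqref{eq:block} is affine in $\dot w$, so uniform limits of solutions with $|\dot w|\le k$ are solutions. Hence \eqref{eq:near} remains true for solutions that start in a sufficiently small compact neighborhood of $\mathcal M$. Let $U_k$ be the set of all points that these solutions visit. It is a compact neighborhood of $\mathcal M$, and no solution with $V=V_k$ and $|\dot w|\le k$ leaves it. Choose $\varepsilon_k\le2^{-k}$ successively so that $U_{k+1}\subset\operatorname{int}U_k$. Then $\bigcap_kU_k=\mathcal M$, and the boundaries $\partial U_k$ are disjoint and accumulate only on $\mathcal M$.

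Choose continuous functions $\varphi_k$ with values in $[0,1]$ and disjoint supports, such that $\varphi_k=1$ near $\partial U_k$. Let the support of $\varphi_k$ avoid $\mathcal M$ and lie in $\{|V_k-V_0|<2^{-k}\}$. Define $H$ by \eqref{eq:block} with the bounded continuous field
\[
V=V_0+\sum_{k\ge1}\varphi_k\,(V_k-V_0).
\]
A solution with $\beta(0)=0$ starts in $\mathcal M$. If $|\dot w|\le k$, it cannot leave $U_k$, because $V=V_k$ near $\partial U_k$. This holds for all large $k$, so the solution stays in $\mathcal M$. There $\dot z=G(t,z)$, and $\kappa$ is $C$-Lipschitz by Lemma~\ref{lem:core}(a). Differentiating $p=w^2\kappa$ and comparing with \eqref{eq:block} gives $w^2\dot\kappa=-w|w|$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:relay}]
By a linear change of time, assume $\tau=2$. We use two copies $\beta_0,\beta_1$ of the system of Lemma~\ref{lem:block}. Copy $c$ is active on the windows $[s,s+1]$ with $s\in\frac23(2\mathbb Z+c)$. In each gap between its windows it obeys $\dot\beta_c=-\gamma_c(t)\phi(\beta_c)$, where $\gamma_c\ge0$ is continuous, vanishes at the ends of the gap, and has integral $\pi$ over it. So each window that meets $[2,\infty)$ starts with $\beta_c=0$.

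Let $\chi_0+\chi_1=1$ be a smooth partition of unity with $\chi_c$ supported in the middle parts $[s+\frac18,s+\frac78]$ of the windows of copy $c$. Let $\vartheta$ be a $C^1$ bijection of $[0,1]$ that is the identity on $[\frac18,\frac78]$, with $\dot\vartheta>0$ on $(0,1)$ and $\dot\vartheta(0)=\dot\vartheta(1)=0$. On a window, put
\[
\dot\beta_c=\dot\vartheta(t-s)\,H\big(\vartheta(t-s),\beta_c,w_c,\dot w_c\big),\qquad w_c=\chi_c\tanh w,
\]
and let $\kappa_c$ be the corresponding value of $\kappa$. The remaining state $\bar\xi\in\R^m$ and the output are given by
\[
\dot{\bar\xi}=f(t,\xi,y)-\sum_c\frac{d(b\chi_c)}{dt}\,\kappa_c,\qquad
\xi=\bar\xi+b\sum_c\chi_c\kappa_c .
\]
The first component of $b$ is zero. So $w$ is the first component of $\bar\xi$, and $\dot w$ is the first component of $f$. Thus $\dot w_c$ is a known continuous function of time, state and input, and the whole system is continuous.

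Since $w_c=0$ outside the middle parts, Lemma~\ref{lem:block} applies in the time variable $\vartheta$. For almost all $t\ge2$, it gives $\dot\kappa_c\in-\Sign_C(w)$ wherever $\chi_c>0$. Hence
\[
\dot\xi=f+b\sum_c\chi_c\dot\kappa_c\in f-b\Sign_C(w).
\]
If $b=0$ on $[0,2]$, then $\xi=\bar\xi$ and $\dot\xi=f$ there. The last assertion follows from the boundedness of $\kappa$ and the bound on $H$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main} and Proposition~\ref{prop:noise}}

The relay in \eqref{eq:base} has the $C^1$ gain $\lambda_n\theta_1\bar L$, which vanishes on $[0,\tau]$. By Theorem~\ref{th:relay}, it suffices to consider the solutions of \eqref{eq:base}. They are zero at $t=\tau$. They exist for all time, since the right-hand side grows at most linearly afterwards.

Let $y=y_0+\eta_0$ with $|\eta_0|\le\eta L$ and $0<\eta\le1$. For $t\ge2\tau$ the polynomial $P$ is fixed. Let $Q$ be the Taylor polynomial of degree $n$ of $y_0$ at $0$. On $[0,T_c]$, the derivatives of $y_0-Q$ up to order $n+1$ are bounded by a constant times $L(0)$. Since $K$ reproduces polynomials, the coefficients of $P-Q$ are $\int K\,(y_0-Q+\eta_0)$, and they obey a bound of the same form. Put $u=\theta_2\,(y_0-P)$. It follows that $|u^{(n+1)}|$ is at most a constant times $L(t)$, for all $t$, independently of the signal.

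The function $\bar L$ is constant on $[0,T_c]$ and satisfies $|\dot{\bar L}|\le M\bar L$. The ratio $\bar L/(\Lambda L)$ lies between $e^{-M(T_c+1)}$ and $e^{M(T_c+1)}$. Choose $\Lambda$ so large that $\bar L\ge L$ and $\bar L\ge|u^{(n+1)}|$. Define
\[
\psi_{-1}=w/\bar L,\qquad \psi_i=(\xi_i-u^{(i)})/\bar L,\quad i=0,\dots,n.
\]
Let $\mathcal F$ be the right-hand side of \eqref{eq:levant}. On $[2\tau,3\tau]$, $\psi$ is a time-changed solution of \eqref{eq:levant} that starts at the stable origin. So $\psi(3\tau)=0$. Afterwards,
\[
\dot\psi\in\mathcal F(\psi)+[-M,M]\psi+[-\eta,\eta]e,\qquad e=(1,0,\dots,0).
\]

An asymptotically stable, upper semicontinuous inclusion with nonempty compact convex values has a smooth strict Lyapunov function \citep{CLS}. Hence there is $\delta>0$ such that every solution of
\begin{equation}\label{eq:pert}
\dot{\tilde\psi}\in\mathcal F(\tilde\psi)+[-\delta,\delta]\tilde\psi+[-\delta,\delta]e
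\end{equation}
that starts at the origin stays in the unit ball. Put $\varrho=(\eta/\delta)^{1/(n+1)}$ and $\psi_i(t)=\varrho^{\,n+1-i}\tilde\psi_i(t/\varrho)$. If $\eta$ is so small that $M\varrho\le\delta$, then $\tilde\psi$ solves \eqref{eq:pert}. Therefore $|\psi_i|\le\varrho^{\,n+1-i}$.

For $t\ge T_c$ we have $\hat y_i-y_0^{(i)}=\bar L\psi_i$, which proves Proposition~\ref{prop:noise}. If $\eta_0=0$, the bound holds for all small $\eta$, which proves Theorem~\ref{th:main}. \qed

\subsection{Proof of Theorem~\ref{th:converse}}

We use \v Cech cohomology with coefficients in $\mathbb Z_2$, and write $H_c^m$ for compact supports. The following facts are standard \citep[Chapter~6]{Sp66}.
\begin{enumerate}
\item[(H1)] For a compact pair, $H^m(N,N')=H_c^m(N\setminus N')$. Homotopic maps of pairs induce the same homomorphism.
\item[(H2)] If $B$ is closed in a locally compact space $A$, then
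\[
H_c^m(A\setminus B)\to H_c^m(A)\to H_c^m(B)\to H_c^{m+1}(A\setminus B)
\]
is exact. For locally compact $A\subset\R^d$, $H_c^m(A)=0$ when $m>d$.
\item[(H3)] A class in $H_c^m(A)$ that vanishes on the intersection of a chain of closed subsets vanishes on one of them.
\item[(H4)] A continuous surjection of compact spaces $e:\Sigma\to N$ with acyclic fibers induces isomorphisms $H^m(N,N')\to H^m(\Sigma,e^{-1}(N'))$ for closed $N'$ (Vietoris--Begle).
\end{enumerate}
We also use Aronszajn's theorem for inclusions \citep[\S7]{De92}. If the right-hand side is bounded and upper semicontinuous with nonempty compact convex values, then the solutions on a compact interval with a given initial value form a nonempty compact acyclic set.

Call a pair $(y,z)$ on $[t_0,T]$ a \emph{history} if $y,\dots,y^{(n)}$ vanish at $t_0$, the function $y^{(n)}$ has modulus $\lambda\omega$ for some $\lambda<1$, and $z$ is a solution with input $y$ from the given initial state. We show that every history extends to a history on some $[t_0,T']$ with $T'\ge T+1$ and $\hat y_n(T')\ne y^{(n)}(T')$. Repeating this extension proves the theorem.

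Suppose that some history has no such extension. Let $\mathcal R_i$ be the set of endpoints
\[
x=(x',v),\qquad x'=\big(t,z(t),y(t),\dots,y^{(n-1)}(t)\big),\qquad v=y^{(n)}(t),
\]
of its extensions with $T+1\le t\le T+i$, with $|z|\le i$ throughout, and with modulus $(1-1/i)\omega$. These sets increase with $i$ and are nonempty for large $i$. They are compact, by the Arzel\`a--Ascoli theorem and the closedness of solution sets \citep{F88}. By assumption, $x'$ determines $v$ on $\mathcal R_i$.

\emph{A minimal set.} Let $m$ be the largest integer such that $H_c^m(A)\ne0$ for some locally compact subset $A$ of some $\mathcal R_i$. It exists by (H2), since a point gives $m\ge0$. Fix such $A$ and $i$, and a nonzero class. By (H3) and Zorn's lemma, we may replace $A$ by a minimal closed subset on which this class is nonzero. The class then vanishes on every proper closed subset of $A$. So (H2) gives
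\begin{equation}\label{eq:min}
H_c^m(B)\ne0\quad\text{for every nonempty relatively open }B\subset A.
\end{equation}

Let $N\subset\mathcal R_i$ be the closure of $A$. Fix $x_0\in A$ and put $W(x)=v-k|x'-x_0'|^2$. The set $N\setminus A$ is compact, and $x'\ne x_0'$ on it. Hence, for large $k$, the maximum $W^*$ of $W$ on $N$ is not attained on $N\setminus A$.

\emph{A deformation.} Continue the points of $N$ with $\dot v=-D$ for a time $\tau\le1$, allowing all solutions of \eqref{eq:diff}. On a fixed compact neighborhood of $N$, the speed of $x'$ has a bound that does not depend on $D$. So we can fix $D$ such that $\dot W\le-1$ there. Next choose $\tau$ so small that all these solutions stay in that neighborhood, satisfy $|z|\le i+1$, and
\[
Ds\le\frac{\omega(s)}{i(i+1)},\qquad 0\le s\le\tau .
\]
This is possible because $\omega(s)/s\to\infty$. The continued signals have modulus $(1-\frac1{i+1})\omega$, so the solutions stay in $\mathcal R_{i+1}$.

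Let $O=\{W>W^*-\varepsilon\}$, with $0<\varepsilon<\tau$ so small that $B=N\cap O$ lies in $A$. Let $\Sigma$ be the compact set of all these solutions, and let $e_s:\Sigma\to\mathcal R_{i+1}$ be evaluation after time $s$. Put $\Sigma'=e_0^{-1}(N\setminus O)$. Since $W$ decreases, the maps $e_s$ form a homotopy of pairs
\[
(\Sigma,\Sigma')\to(\mathcal R_{i+1},\mathcal R_{i+1}\setminus O).
\]
The image of $e_\tau$ avoids $O$. Hence $e_0$ induces the zero homomorphism.

The map $e_0$ factors through $(N,N\setminus O)$. By Aronszajn's theorem and (H4), the first factor induces an isomorphism. So the restriction
\[
H_c^m(\mathcal R_{i+1}\cap O)\to H_c^m(B)
\]
is zero. By (H2) and the maximality of $m$, it is also surjective. Thus $H_c^m(B)=0$, which contradicts \eqref{eq:min}. \qed

\subsection{Proof of Proposition~\ref{prop:holder}}

Let $s=t-T_c$. Take two signals of $\mathcal Y_L$ that vanish for $s\le0$ and equal $\pm\epsilon s^{n+1}$ for small $s>0$. Take corresponding solutions $z_\pm$ that agree for $s\le0$, and put $\varrho(s)=|z_+-z_-|+s^{n+1}$. By exactness, the two values of $\hat y_n$ differ by $2\epsilon(n+1)!\,s$.

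Continuity of $g$ gives $\varrho=o(s)$, so $h$ is not locally Lipschitz. In the H\"older case, $\dot\varrho=O(\varrho^{\,a})$ with $a=\min\{\alpha,n/(n+1)\}$. Hence $\varrho=O(s^{1/(1-a)})$. Since $s=O(\varrho^{\,\beta})$, we obtain $\beta\le1-a$. \qed

\begin{thebibliography}{99}\small

\bibitem[Aldana-L\'opez et~al.(2023)]{A23}
Aldana-L\'opez, R., Seeber, R., G\'omez-Guti\'errez, D., Angulo, M.T., Defoort, M. (2023). A redesign methodology generating predefined-time differentiators with bounded time-varying gains. \emph{Int. J. Robust Nonlinear Control}; arXiv:2106.06429.

\bibitem[Branicky(1995)]{B95}
Branicky, M.S. (1995). Universal computation and other capabilities of hybrid and continuous dynamical systems. \emph{Theoret. Comput. Sci.} 138, 67--100.

\bibitem[Clarke et~al.(1998)]{CLS}
Clarke, F.H., Ledyaev, Yu.S., Stern, R.J. (1998). Asymptotic stability and smooth Lyapunov functions. \emph{J. Differential Equations} 149, 69--114.

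\bibitem[Deimling(1992)]{De92}
Deimling, K. (1992). \emph{Multivalued Differential Equations}. de Gruyter.

\bibitem[Filippov(1988)]{F88}
Filippov, A.F. (1988). \emph{Differential Equations with Discontinuous Righthand Sides}. Kluwer.

\bibitem[G\'omez-Guti\'errez et~al.(2023)]{G23}
G\'omez-Guti\'errez, D., Aldana-L\'opez, R., Seeber, R., Angulo, M.T., Fridman, L. (2023). An arbitrary-order exact differentiator with predefined convergence time bound for signals with exponential growth bound. \emph{Automatica} 153, 110995.

\bibitem[Hartman(1963)]{H63}
Hartman, P. (1963). A differential equation with non-unique solutions. \emph{Amer. Math. Monthly} 70, 255--259.

\bibitem[Holloway and Krstic(2019)]{HK19}
Holloway, J., Krstic, M. (2019). Prescribed-time observers for linear systems in observer canonical form. \emph{IEEE Trans. Automat. Control} 64, 3905--3912.

\bibitem[Hurewicz and Wallman(1941)]{HW}
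Hurewicz, W., Wallman, H. (1941). \emph{Dimension Theory}. Princeton University Press.

\bibitem[Levant(1998)]{L98}
Levant, A. (1998). Robust exact differentiation via sliding mode technique. \emph{Automatica} 34, 379--384.

\bibitem[Levant(2003)]{L03}
Levant, A. (2003). Higher-order sliding modes, differentiation and output-feedback control. \emph{Int. J. Control} 76, 924--941.

\bibitem[Levant and Livne(2018)]{LL18}
Levant, A., Livne, M. (2018). Globally convergent differentiators with variable gains. \emph{Int. J. Control} 91, 1994--2008.

\bibitem[Levant and Livne(2020)]{LL20}
Levant, A., Livne, M. (2020). Robust exact filtering differentiators. \emph{Eur. J. Control} 55, 33--44.

\bibitem[Mattila(1995)]{Ma95}
Mattila, P. (1995). \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press.

\bibitem[Mboup et~al.(2009)]{MJF}
Mboup, M., Join, C., Fliess, M. (2009). Numerical differentiation with annihilators in noisy environment. \emph{Numer. Algorithms} 50, 439--467.

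\bibitem[Moreno(2022)]{M22}
Moreno, J.A. (2022). Arbitrary-order fixed-time differentiators. \emph{IEEE Trans. Automat. Control} 67, 1543--1549.

\bibitem[Nash(1954)]{N54}
Nash, J. (1954). $C^1$ isometric imbeddings. \emph{Ann. of Math.} 60, 383--396.

\bibitem[Sauer et~al.(1991)]{SYC}
Sauer, T., Yorke, J.A., Casdagli, M. (1991). Embedology. \emph{J. Statist. Phys.} 65, 579--616.

\bibitem[Seeber and Haimovich(2023)]{SH23}
Seeber, R., Haimovich, H. (2023). Optimal robust exact differentiation via linear adaptive techniques. \emph{Automatica} 148, 110725.

\bibitem[Seeber and Haimovich(2026)]{SH26}
Seeber, R., Haimovich, H. (2026). Deterministically optimal robust exact differentiators of arbitrary order. arXiv:2609.15564.

\bibitem[Seeber et~al.(2021)]{S21}
Seeber, R., Haimovich, H., Horn, M., Fridman, L., De Battista, H. (2021). Robust exact differentiators with predefined convergence time. \emph{Automatica} 134, 109858.

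\bibitem[Spanier(1966)]{Sp66}
Spanier, E.H. (1966). \emph{Algebraic Topology}. McGraw-Hill.

\end{thebibliography}
\end{document}
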